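# Fokas–Lenells equation dark N soliton: nonlinear stability and the gauge equivalent spin field

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the dark and anti-dark N soliton solutions of the Fokas–Lenells equation are orbitally stable for all time under small finite energy perturbations. The result holds for every N, every mixture of dark and anti-dark solitons, and every plane wave background that carries them. The bound is linear in the perturbation and independent of the soliton positions, so collisions and black solitons are included. As part of the proof we solve the Cauchy problem in the energy space, locally for arbitrary data and globally near the solitons. The stability carries over to the gauge equivalent spin field.

## 1 Introduction

The Fokas–Lenells equation (FLE) is an integrable model for ultra-short optical pulses [2]. A gauge transformation and a linear change of variables bring it to the form

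$$u_{xt}=u-2i|u|^2u_x .\tag{1}$$

On a plane wave background its solitons appear as dips (dark) or humps (anti-dark).

Dutta, Talukdar, Saharia and Nandy [1] obtained the one and two soliton solutions of eqn. (1) by bilinearization, outlined a scheme for N solitons, and related the FLE to a spin system. Formulas for arbitrary N are due to Vekslerchik [3] and Matsuno [4]. There are extensions to the coupled equation [5] and to elliptic backgrounds [6], and an inverse scattering formalism with nonzero boundary conditions [7].

Much less is known about perturbations of these solutions. Horikis [8] discussed the linear stability of the background. Global solutions are known on the zero background, for data in $H^3\cap H^{2,1}$ [9]. For the related massive Thirring model, bright solitons are orbitally stable [10], and the spectral stability of nonzero backgrounds has been classified [11]. To our knowledge, nonlinear stability has not been proved even for one dark soliton of the FLE, and there is no existence theory for finite energy perturbations of the background.

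Our objective is to prove both, for all N. We remove solitons by a Bäcklund transformation, control what remains, and add them back. This strategy comes from Merle–Vega and Mizumachi–Pelinovsky [12], and was developed for several solitons by Hoffman–Wayne [13] and Koch–Tataru [14]. Darboux transformations for this hierarchy are also known [15]. The new ingredients are an averaging argument that handles the singular operator $\partial_x^{-1}$ in eqn. (1), a coercive conserved energy, and estimates for the transformation that are uniform in the soliton positions.

Section 2 states the result and section 3 treats the Cauchy problem. Section 4 builds the solitons by Bäcklund transformations, and section 5 proves their stability. Section 6 concerns the spin field, and section 7 concludes.

## 2 FLE with non-vanishing background

The plane wave $\rho e^{i(\kappa x+\omega t)}$, $\rho>0$, solves eqn. (1) when $\omega=-1/\kappa-2\rho^2$. The solitons of [1] exist when

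$$\kappa(1+\kappa\rho^2)>0,\tag{2}$$

which we assume throughout. Put

$$\rho_*=\sqrt{\rho^2+1/\kappa},\qquad m=1+2\kappa\rho^2 .$$

Then $\omega=-\rho^2-\rho_*^2$ and $m=-\kappa\omega\neq0$. We call $(-\kappa,\rho_*)$ the *dual background*. It satisfies eqn. (2), has the same $\omega$, and its own dual is $(\kappa,\rho)$.

The energy space consists of all $u\in H^1_{loc}(\mathbb R)$ with

$$\mathcal E(u)=\int |u_x-i\kappa u|^2+(|u|^2-\rho^2)^2\,dx<\infty .$$

Let $\mathcal E_I$ be the same integral over an interval $I$ of fixed length. Comparing $e^{-i\kappa x}u$ with its value at a point where $\big||u|^2-\rho^2\big|$ is smallest gives

$$\min_{\beta\in\mathbb R}\|u-\rho e^{i(\kappa x+\beta)}\|_{H^1(I)}\le C\,\mathcal E_I(u)^{1/2}.\tag{3}$$

In particular $\big||u|-\rho\big|\le C\mathcal E(u)^{1/2}$ everywhere. A *solution* means a distributional solution of eqn. (1) that is continuous in $t$ with values in $H^1_{loc}$ and has $\mathcal E(u(t))$ locally bounded in $t$.

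For an angle $\alpha\in(0,\pi)$ define

$$z=|\kappa|\,|\rho e^{i\alpha}-\rho_*|,\qquad p=\kappa^2\rho\rho_*\sin\alpha,\qquad \Lambda=\frac{\rho_*e^{i\alpha}-\rho}{\rho e^{i\alpha}-\rho_*}.$$

Here $|\Lambda|=1$ and $dz/d\alpha>0$. Take distinct angles $\alpha_1,\dots,\alpha_N$, signs $\sigma_j=\pm1$ and positions $x_j\in\mathbb R$. The N soliton solution is

$$V=\rho e^{i(\kappa x+\omega t)}\,\frac{\sum_J c_J\prod_{j\in J}\Lambda_j^2E_j}{\sum_J c_J\prod_{j\in J}E_j},\tag{4}$$

where $J$ runs over the subsets of $\{1,\dots,N\}$ and

$$E_j=\sigma_j(\rho e^{i\alpha_j}-\rho_*)\,e^{2p_j(x-x_j+t/(\kappa z_j^2))},\qquad c_J=\prod_{\substack{j<k\\ j,k\in J}}\frac{\sin^2\frac{\alpha_j-\alpha_k}2}{\sin^2\frac{\alpha_j+\alpha_k}2}.$$

For $N=1,2$ these are the solutions of [1]. In the notation used there, $p_r=p$ and $K=\Lambda^2T$, and the constraint on $T$ is solved by $p_rT/\operatorname{Im}T=\kappa^2\rho_*(\rho e^{i\alpha}-\rho_*)$. A single soliton is dark if $\kappa\sigma<0$ and anti-dark if $\kappa\sigma>0$.

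Fix the angles and signs, and let $\mathcal M$ be the set of profiles (4) at $t=0$ as the positions vary. As is usual for dark solitons (compare [16]), we measure distance in a way that allows a slow modulation of the phase:

$$D(u,V)=\inf\big\{\|\theta_x\|_{L^2}+\|\epsilon\|_{H^1}\;:\;u=e^{i\theta}(V+\epsilon),\ \theta\text{ real}\big\}.$$

We write $D(u,\mathcal M)=\inf_{V\in\mathcal M}D(u,V)$. The quantity $D(u,V)$ is at most $\|u-V\|_{H^1}$, and it bounds $|u|-|V|$ in $L^2$ and in $L^\infty$. Constant phase factors do not affect it, and we disregard them below. Since $\|e^{i\theta}\epsilon\|_{H^1}\le(1+\|\theta_x\|_{L^2})\|\epsilon\|_{H^1}$, distances of size at most one obey the triangle inequality up to a constant.

**Theorem.** *Assume eqn. (2). For any $N\ge0$, distinct $\alpha_j\in(0,\pi)$ and signs $\sigma_j$, there are $\delta_0,C>0$ with the following property. If $D(u_0,\mathcal M)<\delta_0$, then eqn. (1) has a unique solution on $\mathbb R\times\mathbb R$ with $u(0)=u_0$, and*

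$$\sup_{t\in\mathbb R}D(u(t),\mathcal M)\le C\,D(u_0,\mathcal M).$$

Throughout, constants are independent of the soliton positions. The notation $a\asymp b$ means $C^{-1}b\le a\le Cb$.

## 3 Cauchy problem in the energy space

The symmetry $u\mapsto\bar u(-x,-t)$ lets us consider $t\ge0$ only. In this section $\|\cdot\|$ is the $L^2$ norm on $\mathbb R\times[0,t_0]$, where $t_0\le1$.

### 3.1 Linear estimate

We need a smoothing estimate of the kind used by Kenig, Ponce and Vega [17], for the problem

$$y_x(t)=\int_0^t\big(my+G_x+F+R\big)\,dt' .\tag{5}$$

**Lemma 1.** *Let $G,F,F_t\in L^2_{x,t}$ and $R\in L^1_xL^2_t$. Then eqn. (5) has a unique solution $y\in L^\infty_tL^2_x$. It lies in $C_tL^2_x$ and has $y(0)=0$. Moreover $Z=y_t-G$ lies in $C_0(\mathbb R_x;L^2_t)$, the continuous functions vanishing at infinity, and*

$$\|y\|_{L^\infty_tL^2_x}+\|Z\|_{L^\infty_xL^2_t}\le C\Big(\|F(0)\|_{L^2}+t_0^{1/2}(\|G\|+\|F_t\|)+\|R\|_{L^1_xL^2_t}\Big).\tag{6}$$

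*Proof.* Without forcing, the Fourier transform satisfies $ik\hat y=m\int_0^t\hat y$. Hence $\hat y=0$ for almost every $k$, which gives uniqueness.

Put $Y=y+F/m$. Then $Z_x=mY+R$ and $Y_t=Z+G+F_t/m$, so

$$\partial_x|Z|^2-m\,\partial_t|Y|^2=2\operatorname{Re}\big[\bar ZR-\bar Y(mG+F_t)\big].$$

Suppose $y$ and $Z$ have the stated regularity. Integrate over $(x,\infty)\times(0,t)$ if $m>0$, and over $(-\infty,x)\times(0,t)$ if $m<0$. In each case the boundary terms $|Z(x)|^2$ and $|Y(t)|^2$ appear with the same sign. The Cauchy–Schwarz inequality then gives eqn. (6).

For existence, first let $R=0$, and let the spatial Fourier transforms of $G$ and $F$ have compact support in $\mathbb R\setminus\{0\}$. Then eqn. (5) is an ODE in $L^2$ with a bounded generator. Also $Z=m\partial_x^{-1}Y\in H^1(\mathbb R;L^2_t)\subset C_0(\mathbb R;L^2_t)$. By density and eqn. (6), the lemma holds whenever $R=0$.

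A term $R\in C_c^\infty$ can be included in $F$, which does not change $Z$. The solution therefore exists with the stated regularity, and so it satisfies eqn. (6). Density in $L^1_xL^2_t$ finishes the proof. ∎

### 3.2 Local solution

**Proposition 2.** *For each $u_0$ of finite energy there is a unique solution on $[-t_0,t_0]$, where $t_0>0$ depends only on the background and a bound for $\mathcal E(u_0)$. It satisfies $u-e^{i\omega t}u_0\in C_tH^1$.*

*Proof.* With $u=e^{i\omega t}u_0+y$, eqn. (1) becomes

$$y_{xt}-my=\mathcal N(u)-i\omega e^{i\omega t}(u_0'-i\kappa u_0),\tag{7}$$

$$\mathcal N(u)=-2\kappa\rho^2u-2i|u|^2u_x=2\kappa(|u|^2-\rho^2)u-2i|u|^2(u_x-i\kappa u).$$

Let $\mathcal Y$ be the space of functions $y$ with $y_x(0)=0$ and finite norm

$$\|y\|_{\mathcal Y}=\|y\|_{L^\infty_tL^2_x}+\|y_{xt}\| .$$

In this space $\|y_x\|_{L^2_xL^\infty_t}\le t_0^{1/2}\|y\|_{\mathcal Y}$. We work on the ball of radius $r$, and $C_r$ denotes constants depending on $r$ and $\mathcal E(u_0)$. The second form of $\mathcal N$ shows that $y\mapsto\mathcal N(u)\in L^\infty_tL^2_x$ is bounded and Lipschitz with constant $C_r$.

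*Averaging.* Let $\ell=2\pi/|\kappa|$ be the wavelength of the background, and put

$$Af(x)=\frac1\ell\int_0^\ell f(x+s)\,ds,\qquad Bf(x)=-\int_0^\ell\Big(1-\frac s\ell\Big)f(x+s)\,ds .$$

Then $f=Af+\partial_xBf$. We take $G=B\mathcal N(u)$.

For fixed $(x,t)$ let $n=Au(x)$, and let $g(s)=u(x+s)-n$ for $0\le s\le\ell$. Since $g$ has mean zero, it is determined by $u_x$ alone. Expanding $|n+g|^2g'$ gives

$$A\mathcal N(u)=a_0+a_1n+a_2\bar n+a_3|n|^2,$$

where

$$a_0=-\frac{2i}\ell\int_0^\ell|g|^2g',\qquad a_1=-2\kappa\rho^2-\frac{2i}\ell\int_0^\ell\bar gg',$$

$$a_2=-\frac{2i}\ell\int_0^\ell gg',\qquad a_3=-\frac{2i}\ell\int_0^\ell g'.$$

The $a_k$ are continuous polynomials in $g\in H^1(0,\ell)$. All four vanish on the circle $\mathcal O=\{\rho e^{i(\kappa s+\beta)}:\beta\in\mathbb R\}$. Eqn. (7) now has the form (5), with

$$F=a_0-i\omega e^{i\omega t}(u_0'-i\kappa u_0),\qquad R=a_1n+a_2\bar n+a_3|n|^2 .$$

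*Estimates.* Write $g=e^{i\omega t}g_0+g_1$, where $g_0$ comes from $u_0$ and $g_1$ from $y$. By eqn. (3), both $\operatorname{dist}(g_0,\mathcal O)$ and $Au_0$ lie in $L^2_x\cap L^\infty_x$. As an $H^1(0,\ell)$-valued function, $g_1$ satisfies

$$\|g_1\|_{L^2_xL^\infty_t}+\|g_1\|_{L^\infty_{x,t}}\le Ct_0^{1/2}\|y\|_{\mathcal Y},\qquad\|\partial_tg_1\|\le C\|y\|_{\mathcal Y}.$$

Hence the maps $y\mapsto a_k\in L^2_xL^\infty_t$ are bounded and Lipschitz with constant $C_r$. Also $|n|\le C_r$, and $y\mapsto n\in L^2_{x,t}$ is bounded and Lipschitz with constant $C_rt_0^{1/2}$. By Hölder's inequality, $y\mapsto R\in L^1_xL^2_t$ is bounded and Lipschitz with constant $C_rt_0^{1/2}$.

Since $a_0(e^{i\beta}g)=e^{i\beta}a_0(g)$, we have

$$\partial_ta_0=i\omega a_0+a_0'(g)\,[\partial_tg_1-i\omega g_1].$$

So $y\mapsto F_t\in L^2_{x,t}$ is bounded and Lipschitz with constant $C_r$. The value $F(0)$ depends only on $u_0$.

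By Lemma 1, the solution map of eqn. (5) sends the ball into the ball of radius $C\|F(0)\|_{L^2}+C_rt_0^{1/2}$, with Lipschitz constant $C_rt_0^{1/2}$. The $y_{xt}$ part of the norm is estimated directly from eqn. (7). For large $r$ and small $t_0$ the map is a contraction, which gives existence.

*Uniqueness.* Any solution satisfies

$$(e^{-i\omega t}u_x)_t=e^{-i\omega t}\Big[\frac i\kappa(u_x-i\kappa u)-2i(|u|^2-\rho^2)u_x\Big]\in L^\infty_tL^2_x .$$

Thus $y_x$ and $y_{xt}$ lie in $L^\infty_tL^2_x$. So does $y_x-i\kappa y$, because the energy is bounded. Hence $y\in\mathcal Y$, and the contraction estimate gives uniqueness. ∎

### 3.3 Stability of the background

Suppose $\mathcal E(u(t))$ is small. By eqn. (3), $w=e^{-i(\kappa x+\omega t)}u$ has modulus close to $\rho$. Put $\eta=|w|^2-\rho^2$ and $\theta=\arg w$. Eqn. (1) reads

$$w_{xt}+i\kappa w_t-\frac i\kappa w_x=2\eta(\kappa w-iw_x).$$

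By Lemma 1, $w_x$, $w_t$ and $w_{xt}$ are locally square integrable. We may therefore multiply by $2\bar w_x$ and by $2\bar w_t$ and take real parts. With $\mathcal J=2\operatorname{Im}(\bar w_tw_x)=\eta_t\theta_x-\eta_x\theta_t$, this gives

$$\partial_t|w_x|^2+\kappa\mathcal J=\kappa(\eta^2)_x,\qquad \partial_x|w_t|^2+\mathcal J/\kappa=\kappa(\eta^2)_t+2\eta\mathcal J .$$

For $P=2\rho^2\eta+\eta^2$ we also have $(P\theta_x)_t-(P\theta_t)_x=2(\rho^2+\eta)\mathcal J$. Eliminating $\mathcal J$ yields the conservation law

$$\partial_t\Big[(\rho^2+\rho_*^2)|w_x|^2+\kappa^2\eta^2+\kappa P\theta_x\Big]=\kappa\,\partial_x\Big[|w_t|^2+(\rho^2+\rho_*^2)\eta^2+P\theta_t\Big].\tag{8}$$

Test eqn. (8) against a spatial cutoff of width $L$. The flux contributes at most

$$\frac CL\int_{L\le|x|\le2L}\int_0^{t_0}\big(|w_t|^2+\eta^2\big)\,dt\,dx .$$

This tends to zero as $L\to\infty$, because $|w_t|=|Z+G-i\omega y|$ with $Z\in C_0(\mathbb R;L^2_t)$ and $G,y,\eta\in L^2_{x,t}$. The integral of the density in eqn. (8) is therefore conserved.

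As $\mathcal E\to0$ we have $|\kappa P\theta_x|\le(2\rho+o(1))\,|\kappa\eta|\,|w_x|$. Since $\rho^2<\rho^2+\rho_*^2$, the conserved integral is comparable to $\mathcal E$. Proposition 2 and a continuity argument now give a global solution with $\mathcal E(u(t))\le C\mathcal E(u_0)$.

Finally, $D(u,\rho e^{i\kappa x})\asymp\mathcal E(u)^{1/2}$ when either side is small. For the upper bound on $D$, take $\theta=\arg w$. This proves the Theorem for $N=0$.

## 4 Bäcklund transformation of FLE

### 4.1 The transformation

We use the Lax pair of [1], namely $\Xi_x=L\Xi$, $\Xi_t=M\Xi$, with

$$L=-\frac{i\zeta^2}2\Sigma+\zeta\mathbf u_x,\qquad M=\frac i{2\zeta^2}\Sigma-\frac i\zeta\Sigma\mathbf u+i\Sigma\mathbf u^2,$$

$$\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\mathbf u=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$

The pair is compatible at our level of regularity. Solve the first equation at $t=0$, and then solve the second as a linear ODE in $H^1_{loc}$. By eqn. (1), the defect $\Xi_x-L\Xi$ also solves the second equation, so it stays zero.

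For $\zeta=iz$ with $z>0$, and $\Xi=(\psi,\bar\psi)^T$, the pair reduces to

$$\psi_x=\frac{iz^2}2\psi+izu_x\bar\psi,\tag{9}$$

$$\psi_t=-i\Big(\frac1{2z^2}+|u|^2\Big)\psi-\frac uz\bar\psi .\tag{10}$$

These equations are linear over $\mathbb R$. The Wronskian $[\psi,\chi]=\operatorname{Im}(\bar\psi\chi)$ of two solutions is constant, and a nonzero solution never vanishes.

Put $\phi=2\arg\psi$, $W=ue^{-i\phi}$ and $Q=u_xe^{-i\phi}$. Eqn. (9) is equivalent to

$$\phi_x=z^2+2z\operatorname{Re}Q,\qquad(\log|\psi|)_x=-z\operatorname{Im}Q .\tag{11}$$

Define

$$\tilde u=\mathcal B(u,\psi)=\bar u-\frac iz e^{-i\phi},\qquad\tilde\psi=\frac1\psi .\tag{12}$$

Eqn. (11) gives $\tilde u_x=-e^{-i\phi}(Q+z)$, that is, $\tilde Q=-Q-z$. Hence $(\tilde u,\tilde\psi)$ again satisfies eqn. (11). Applying the map (12) twice returns $(u,\psi)$.

Next let $\Gamma=|\tilde u|^2-|u|^2=z^{-2}+2z^{-1}\operatorname{Im}W$. Eqns. (10) and (1) give

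$$\phi_t=-|u|^2-|\tilde u|^2,\qquad(\log|\psi|)_t=-z^{-1}\operatorname{Re}W,\qquad Q_t=W+i\Gamma Q .\tag{13}$$

Therefore

$$\tilde u_{xt}=i(\Gamma-\phi_t)\tilde u_x-e^{-i\phi}(W-iz\Gamma)=2i|\tilde u|^2\tilde u_x-\tilde u .$$

So $\tilde u(x,-t)$ solves eqn. (1).

Finally, let $\chi$ solve eqns. (9)–(10) with a parameter $\lambda>0$ in place of $z$, and put

$$\tilde\chi=i(\lambda e^{-i\phi}\chi-z\bar\chi).\tag{14}$$

Substituting eqns. (11) and (13), we find

$$\tilde\chi_x-\frac{i\lambda^2}2\tilde\chi=-\lambda(Q+z)(\lambda\bar\chi-ze^{-i\phi}\chi)=i\lambda\tilde u_x\bar{\tilde\chi},$$

$$\tilde\chi_t-i\Big(\frac1{2\lambda^2}+|\tilde u|^2\Big)\tilde\chi=i\tilde u\Big(\frac z\lambda\chi-e^{i\phi}\bar\chi\Big)=\frac{\tilde u}\lambda\bar{\tilde\chi}.$$

Thus $\tilde\chi(x,-t)$ solves the Lax pair of $\tilde u(x,-t)$. The real linear map (14) has determinant $\lambda^2-z^2$, and

$$|\lambda-z|\,|\chi|\le|\tilde\chi|\le(\lambda+z)|\chi| .\tag{15}$$

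This bound does not involve $\psi$, which is why our estimates will be uniform in the soliton positions.

### 4.2 Dark N soliton solution

Formula (4) is known [3–5]. We need to identify it with the result of N steps of eqn. (12).

Start from the plane wave $u^{(0)}=\rho_0e^{i\Theta}$, $\Theta=\kappa_0x+\omega t$. Here $(\kappa_0,\rho_0)$ is $(\kappa,\rho)$ for even N and $(-\kappa,\rho_*)$ for odd N. Let $\rho_1$ be the other of the two amplitudes. For each $\alpha$, eqns. (11) and (13) have two *pure* solutions $\psi^\pm$, given by

$$|\psi^\pm|=e^{\pm p(x+t/(\kappa_0z^2))},\qquad z\,\psi^\pm/\overline{\psi^\pm}=i\kappa_0(\rho_1e^{\pm i\alpha}-\rho_0)e^{i\Theta}.\tag{16}$$

The ratio $\psi^+/\psi^-$ is a real multiple of the non-real number $\rho_1e^{i\alpha}-\rho_0$.

Let $\psi_j=\psi_j^-+\mu_j\psi_j^+$ with real $\mu_j\ne0$. At step $j$, apply eqn. (12) with the image of $\psi_j$ under the preceding maps (14), and reverse time. Call the final result $V$. We suppress the time reversals in the notation.

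Let $\mathsf C$ denote complex conjugation. The composite of the maps (14) has the form

$$\chi\mapsto\sum_{k=0}^Nb_k\lambda^k\,\mathsf C^{N-k}\chi .$$

One step changes $b_0$ to $-iz\bar b_0$ and $b_1$ to $ie^{-i\phi}b_0-iz\bar b_1$. By induction, $b_0$ is a nonzero constant and

$$V=\mathsf C^Nu^{(0)}-ib_1/\bar b_0 .$$

The composite annihilates $\psi_j$ at $\lambda=z_j$. This gives a linear system for $b_1,\dots,b_N$ with determinant

$$\Delta=\det\big[z_j^k\,\mathsf C^{N-k}\psi_j\big]_{j,k=1}^N .$$

*The determinant is nonzero for any nonzero complex numbers $\psi_j$.* A null vector would give polynomials $P_1,P_2$ of opposite parity and degree less than N, with $P_1(z_j)\psi_j+P_2(z_j)\bar\psi_j=0$. For real $z$, the function $|P_1|^2-|P_2|^2$ is a polynomial in $z^2$ of degree less than N. It has N zeros, so it vanishes identically. Nonzero polynomials of opposite parity have different degrees, so $P_1=P_2=0$.

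By Cramer's rule, $\Delta$ and $V\Delta$ are real multilinear in the $\psi_j$. Hence

$$V=\frac{\sum_J\mu^J\Delta_JV_J}{\sum_J\mu^J\Delta_J},\qquad\mu^J=\prod_{j\in J}\mu_j ,$$

where $\Delta_J$ and $V_J$ are formed with $\psi_j^+$ for $j\in J$ and $\psi_j^-$ otherwise.

We first compute $V_J$. A step with a pure solution sends $\rho_0e^{i\Theta}$ to the plane wave

$$\rho_1e^{-i\Theta}\Big(\frac{\rho_0e^{i\alpha}-\rho_1}{\rho_1e^{i\alpha}-\rho_0}\Big)^{\pm1}.$$

By eqn. (15), it sends the other pure solutions to real multiples of pure solutions of the same type. The phase factor is $\Lambda^{\pm1}$ for a step ending at amplitude $\rho$. For a step ending at $\rho_*$ it is $\Lambda^{\mp1}$, and an odd number of conjugations follows. Therefore $V_J=V_\emptyset\prod_{j\in J}\Lambda_j^2$.

To compute $\Delta_J$, put $\beta_j=\alpha_j$ for $j\in J$ and $\beta_j=-\alpha_j$ otherwise. Let $\varpi_j^\pm=\psi_j^\pm$ for odd N, and $\varpi_j^\pm=\overline{\psi_j^\pm}\,e^{\pm i\alpha_j/2}$ for even N. Divide row $j$ by $z_j\varpi_j^\pm$, and use eqn. (16) together with

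$$z_j^2=\kappa^2(\rho^2+\rho_*^2-2\rho\rho_*\cos\beta_j).$$

The entries become linear combinations of $e^{il\beta_j}$, $l=-\frac{N-1}2,\dots,\frac{N-1}2$, with coefficients independent of $j$ and $J$. The Vandermonde formula gives, up to a factor independent of $J$,

$$\Delta_J=\prod_j\varpi_j^\pm\prod_{j<k}\sin\frac{\beta_j-\beta_k}2 .$$

For both parities, $\varpi_j^+/\varpi_j^-$ is a constant real multiple of $E_j$. It follows that $\mu^J\Delta_J/\Delta_\emptyset=c_J\prod_{j\in J}E_j$, where

$$\sigma_je^{-2p_jx_j}=r_j\mu_j$$

and the $r_j$ are nonzero real numbers depending continuously on the angles.

This is formula (4). So $\mathcal M$ is exactly the set of outputs for one fixed choice of the signs of the $\mu_j$. The first $N-1$ steps produce a family $\mathcal M_*$ of $(N-1)$-solitons on the dual background.

#### 4.2.1 Properties of the dark N soliton solution

The following properties hold uniformly for $z_N$ in a small interval that avoids the other $z_j$.

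**(a) Uniform bounds.** *The quantities $\|V\|_{L^\infty}$, $\|V_x\|_{L^\infty}$ and $\mathcal E(V)$ are bounded on $\mathcal M$. If $V'$ is obtained from $V$ by changing $z_N$ to $z_N'$ in formula (4), then $D(V,V')\le C|z_N-z_N'|$.*

To prove this, put $s_j=\tanh p_j(x-x_j)$, and multiply the numerator and denominator of formula (4) by $\prod(1-s_j)$. The denominator becomes the value of $\Delta/\Delta_\emptyset$ at $x=t=0$ for

$$\psi_j=(1-s_j)\psi_j^-+\sigma_jr_j^{-1}(1+s_j)\psi_j^+ .$$

These numbers are nonzero, so the denominator has no zero on the closed cube $s\in[-1,1]^N$. Writing $\Lambda_j=e^{i\gamma_j}$, we obtain

$$V=e^{i\kappa x}\,e^{i\sum_j\gamma_j(1+s_j)}\,\mathcal V(\alpha,s).$$

Here $\mathcal V$ is smooth and equals $\rho$ at every vertex of the cube.

Consequently $\mathcal V-\rho$ and $\partial_\alpha\mathcal V$ are $O(\sum_j(1-s_j^2))$. The derivatives $\partial_xs_j$, $\partial_\alpha s_j$ and $\partial_x\partial_\alpha s_j$ are $O((1+|x-x_j|)(1-s_j^2))$. Hence $\mathcal V-\rho\in H^1$ and $\partial_x\sum_j\gamma_js_j\in L^2$ are bounded and Lipschitz in the angles, uniformly in the positions. This proves (a).

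**(b) Dichotomy.** Let $U\in\mathcal M_*$, $z=z_N$ and $p=p_N$. By eqns. (15) and (16), every solution of eqn. (9) with potential $U$ is a sum $\Psi=\chi^-+\chi^+$ of solutions with

$$|\Psi|\asymp|\chi^-|+|\chi^+|,\qquad|\chi^\pm(x)|\asymp|\chi^\pm(x')|\,e^{\pm p(x-x')}.\tag{17}$$

We call $(U,\Psi)$ a *growing pair* with centre $x_0$ if $|\Psi(x_0)|=1$ and $|\chi^\pm(x_0)|\asymp1$. Then $|\Psi|\asymp e^{p|x-x_0|}$. Its image under eqn. (12) is called a *decaying pair*.

Every $V\in\mathcal M$ equals $\mathcal B(U,\Psi)$ for a growing pair. For the centre, take the point where $|\psi_N^-|=|\mu_N\psi_N^+|$.

**(c) Sign of the last soliton.** Define

$$\mathcal I(u,\psi)=\operatorname{Re}\int u_x\psi^{-2}\,dx=\int\operatorname{Re}Q\;|\psi|^{-2}\,dx .$$

For a growing pair, eqn. (9) gives $(\chi^+/\Psi)_x=2z[\chi^-,\chi^+]\,U_x\Psi^{-2}$. The ratio $\chi^+/\Psi$ tends to 0 at $-\infty$ and to 1 at $+\infty$. Hence

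$$\mathcal I(U,\Psi)=\frac1{2z[\chi^-,\chi^+]},\qquad|\mathcal I(U,\Psi)|\ge c>0 .\tag{18}$$

The Wronskian here is a positive multiple of $\mu_N[\psi_N^-,\psi_N^+]\prod_{j<N}(z_N^2-z_j^2)$. So $\mathcal B(U,\Psi)$ belongs to $\mathcal M$ exactly when $\mathcal I(U,\Psi)$ has a prescribed sign, and this sign does not depend on $U\in\mathcal M_*$.

## 5 Stability of the dark N soliton solution

### 5.1 Perturbation of the Lax equation

Let $(U,\Psi)$ solve eqn. (9), with $U$ and $U_x$ bounded. Put $\Phi=2\arg\Psi$ and $Q=U_xe^{-i\Phi}$. Let

$$u=e^{i\theta}(U+\epsilon),\qquad\|\theta_x\|_{L^2}+\|\epsilon\|_{H^1}\le\delta,$$

with $\delta$ small. We look for a solution $\psi$ of eqn. (9) with potential $u$ and parameter $z+\nu$, and write its phase as $\phi=\Phi+\theta+f$. Then

$$u_xe^{-i\phi}=(Q+q)e^{-if},\qquad q=e^{-i\Phi}\big(\epsilon_x+i\theta_x(U+\epsilon)\big).$$

The function $h=|\theta_x|+|q|$ satisfies $\|h\|_{L^2}\le C\delta$. Expanding eqn. (11) in $f$ and $\nu$ gives

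$$\big(|\Psi|^2f\big)_x=|\Psi|^2\big[2\nu(z+\operatorname{Re}Q)+\mathcal R\big],\tag{19}$$

$$|\mathcal R|\le C(h+f^2+\nu^2),\qquad|\partial_f\mathcal R|\le C(h+|f|+|\nu|),$$

and

$$\big|\partial_x\log|\psi/\Psi|\,\big|\le C(h+|f|+|\nu|).\tag{20}$$

For a growing pair we integrate eqn. (19) from $x_0$, with $f(x_0)=0$. For a decaying pair we integrate from $+\infty$ on $x>x_0$ and from $-\infty$ on $x<x_0$. In both cases the kernel $|\Psi(x')/\Psi(x)|^2$ is at most $Ce^{-2p|x-x'|}$ on the range of integration. The integral operator therefore maps $L^\infty$ to $L^\infty$, and $L^2$ to $L^2\cap L^\infty$.

For small $\delta$ and $\nu$, the contraction principle now gives two conclusions.

- There is a solution with $\|f\|_{L^\infty}\le C(\delta+|\nu|)$, and it depends continuously on $\nu$.
- For $\nu=0$ the map also contracts a ball of radius $C\delta$ in $L^2\cap L^\infty$. Eqn. (19) then gives $\|f\|_{H^1}\le C\delta$ on each side of $x_0$.

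In the decaying case $f$ may have a jump at $x_0$.

We say that $(u,\psi)$ is *$O(\delta)$-close* to $(U,\Psi)$ if $\nu=0$ and

$$\|\theta_x\|_{L^2}+\|\epsilon\|_{H^1}+\|f\|_{H^1(\mathbb R)}\le C\delta .$$

The transformation (12) preserves this relation, because

$$\tilde u=e^{-i\theta}\Big[\tilde U+\bar\epsilon-\frac ize^{-i\Phi}(e^{-if}-1)\Big],\qquad\tilde\phi=\tilde\Phi-\theta-f,$$

and $\Phi_x$ is bounded.

Suppose $(u,\psi)$ is $O(\delta)$-close to a growing pair, and normalise $|\psi(x_0)|=1$. Eqn. (20) gives $|\psi|=|\Psi|\,e^{O(\delta(1+|x-x_0|))}$. Hence $\psi$ grows exponentially at both ends, and

$$\mathcal I(u,\psi)=\mathcal I(U,\Psi)+O(\delta).\tag{21}$$

By eqn. (18), the two integrals are nonzero and have the same sign.

### 5.2 Removing a soliton

**Lemma 3.** *Let $D(u,\mathcal M)<\delta$ with $\delta$ small. There are $z'=z_N+O(\delta)$ and a solution $\psi$ of eqn. (9) at $z'$ such that $(u,\psi)$ is $O(\delta)$-close to a decaying pair. The potential of that pair lies in $\mathcal M'$, the family $\mathcal M$ with $z_N$ replaced by $z'$.*

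*Proof.* Choose $V=\mathcal B(U,\Psi)\in\mathcal M$ with $D(u,V)<\delta$. Apply section 5.1 to the decaying pair $(V,1/\Psi)$. Since $z+\tilde Q=-Q$, eqn. (19) gives

$$f(x_0-0)-f(x_0+0)=-2\nu\,\mathcal I(U,\Psi)+O(\delta+\nu^2).$$

By eqn. (18) and the intermediate value theorem, the jump vanishes for some $\nu=O(\delta)$. Put $z'=z_N+\nu$. By eqn. (20), the corresponding solution $\psi$ decays at both ends.

Property (a) gives $V'\in\mathcal M'$ with $D(u,V')\le C\delta$. Apply section 5.1 again, now to the decaying pair of $V'$ and with $\nu=0$. On each half-line we obtain a decaying solution, with $\|f\|_{H^1}\le C\delta$.

The Wronskian of each of these solutions with $\psi$ is constant and tends to zero. Each is therefore a real multiple of $\psi$. The jump of $f$ then lies in $2\pi\mathbb Z$, and since it is small, it is zero. ∎

### 5.3 Adding a soliton

**Lemma 4.** *Let $U\in\mathcal M_*$ and $D(u,U)<\delta$ with $\delta$ small. Let $\psi$ solve eqn. (9) with potential $u$ and parameter near $z_N$, and suppose $|\psi|\to\infty$ at both ends. Then $(u,\psi)$ is $O(\delta)$-close to a growing pair $(U,\Psi)$.*

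*Proof.* Let $x_0$ be a minimum point of $|\psi|$, and normalise $|\psi(x_0)|=1$. Let $\Psi=\chi^-+\chi^+$ be the solution for $U$ with $\Psi(x_0)=e^{-i\theta(x_0)/2}\psi(x_0)$, so that $f(x_0)=0$.

By eqn. (17), $|\chi^\pm(x_0)|\le C$. Hence there is a uniform length $L$ with $|\chi^\mp(x_0\pm L)|\le\frac14$.

Eqn. (11) gives $|f_x|\le C(|f|+h)$. By Gronwall's inequality, $f=O(\delta)$ on $[x_0-L,x_0+L]$. For small $\delta$, eqn. (20) then gives

$$|\Psi(x_0\pm L)|\ge\tfrac12|\psi(x_0\pm L)|\ge\tfrac12 .$$

Thus $|\chi^\pm(x_0\pm L)|\ge\frac14$, and so $|\chi^\pm(x_0)|\asymp1$. The pair $(U,\Psi)$ is therefore growing with centre $x_0$. By uniqueness for the ODE, $f$ is the small $H^1$ solution constructed in section 5.1. ∎

### 5.4 Proof of the Theorem

We use induction on N, for all backgrounds satisfying eqn. (2) at once. The case $N=0$ is section 3.3. Let $D(u_0,\mathcal M)<\delta$ with $\delta$ small.

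*Step 1: removal.* Apply Lemma 3 and then the transformation (12). We obtain a parameter $z'=z_N+O(\delta)$ and a pair $(u_{*0},\psi_0)$ with $u_0=\mathcal B(u_{*0},\psi_0)$. This pair is $O(\delta)$-close to a growing pair $(U_0,\Psi_0)$, where $U_0\in\mathcal M_*$ and $\mathcal B(U_0,\Psi_0)\in\mathcal M'$.

*Step 2: evolution.* By the induction hypothesis on the dual background, there is a global solution $u_*$ with data $u_{*0}$ and

$$D(u_*(t),\mathcal M_*)\le C\delta\qquad\text{for all }t.$$

Extend $\psi_0$ to a solution $\psi(x,t)$ of eqns. (9)–(10) with potential $u_*$ and parameter $z'$. Since $u_*$ is bounded, eqn. (13) gives $|\psi(x,t)|\ge e^{-C|t|}|\psi_0(x)|$. So $\psi(\cdot,t)$ grows exponentially at both ends, locally uniformly in $t$. In particular $\mathcal I(u_*(t),\psi(t))$ is continuous in $t$.

*Step 3: the sign is preserved.* For each $t$, Lemma 4 shows that $(u_*(t),\psi(t))$ is $O(\delta)$-close to a growing pair $(U^t,\Psi^t)$. The constants do not depend on $t$.

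By eqn. (21), $\mathcal I(u_*(t),\psi(t))$ never vanishes, so its sign is constant. Hence $\mathcal I(U^t,\Psi^t)$ has the same sign as $\mathcal I(U_0,\Psi_0)$. Property (c) gives $\mathcal B(U^t,\Psi^t)\in\mathcal M'$.

*Step 4: addition.* Put

$$u(t)=\mathcal B\big(u_*(-t),\psi(-t)\big).$$

By section 4.1, this function solves eqn. (1), is continuous in $t$ with values in $H^1_{loc}$, and equals $u_0$ at $t=0$. Since the transformation preserves closeness, $D(u(t),\mathcal M')\le C\delta$.

Property (a) now gives $D(u(t),\mathcal M)\le C\delta$, together with a uniform bound on $\mathcal E(u(t))$. By Proposition 2, $u$ is the only solution with data $u_0$. Letting $\delta$ decrease to $D(u_0,\mathcal M)$ completes the proof. ∎

## 6 Gauge connected Landau–Lifshitz equation

At $\zeta=1$ the matrices $L$ and $M$ lie in $su(2)$. For a solution $u$ given by the Theorem, let $g(x,t)\in SU(2)$ solve the Lax pair, and put $S=g^{-1}\Sigma g$ as in [1]. Then

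$$S_x=2g^{-1}\Sigma\mathbf u_x\,g,\qquad S_t=-2i\,g^{-1}\mathbf u\,g .$$

By eqn. (1), the off-diagonal part of $gS_{xt}g^{-1}$ is $2(\Sigma\mathbf u-i\mathbf u_x)$. Therefore $S$ is a global solution of

$$\frac1{2i}[S,S_{xt}]=S_t-S_x .\tag{22}$$

The term $S_t$ is absent from the spin equation in [1]. The correction is due to Ramakrishnan, Talukdar, Lakshmanan and Saxena [18].

**Corollary.** *Let $D(u_0,\mathcal M)<\delta<\delta_0$. For each $t$ there is $V\in\mathcal M$ such that, on every unit interval, $S(t)$ lies within $C\delta$ in $H^1$ of a rigid rotation of the spin field of $V$. The rotation may depend on the interval.*

*Proof.* By the Theorem, $u(t)=e^{i\theta}(V+\epsilon)$ with $\|\theta_x\|_{L^2}+\|\epsilon\|_{H^1}\le C\delta$. On a unit interval $I$ containing $x_0$, this gives $\|e^{-i\theta(x_0)}u-V\|_{H^1(I)}\le C\delta$.

Removing the constant phase replaces $g$ by $e^{-i\theta(x_0)\Sigma/2}g$, which leaves $S$ unchanged. Choose the frame $g_V$ of $V$ to agree with this frame at $x_0$; the choice fixes the rotation. The two frames solve linear equations whose coefficients differ by $O(\delta)$ in $L^2(I)$. By Gronwall's inequality they differ by $O(\delta)$ in $H^1(I)$, and so do the spin fields. ∎

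## 7 Conclusion

The dark and anti-dark N soliton solutions of the FLE are orbitally stable in the energy space. A perturbation of size $\delta$ produces a unique global solution that stays within $C\delta$ of the N soliton family with the same widths, speeds and signs. No separation or ordering of the solitons is required, and the profile may vanish. The associated spin field is stable locally in space, up to rotation.

We do not claim asymptotic stability, and we do not track the soliton positions. The algebraic solitons arising in the limits $\alpha\to0,\pi$ are not covered.
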